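# TRUNCATIONS AND FREE FIELD REPRESENTATIONS OF THE SYMMETRY ALGEBRA OF $N=2$ KP FLOWS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Poisson ideals of the nonlinear $N=2$ $\hat W_\infty$ algebra, and of the one-parameter family of classical $N=2$ $W_\infty$ algebras to which it belongs. For non-integer parameter the algebra is simple. For integer parameter its ideals correspond bijectively to the upward closed sets of Young diagrams, and the nonzero prime ideals are labelled by rectangles. Each of these primes is generated by a power of one determinant and is the exact kernel of a free field representation. The representations are given in closed form for all spins and use the least possible number of bosons. In particular, the kernel of the representation of Ghosh and Sarma is generated by the square of the $U(1)$ current.

## 1. Introduction

Higher spin conformal algebras and integrable hierarchies are tied together by the second Gelfand–Dickey bracket. For the KP hierarchy this bracket is the nonlinear $\hat W_\infty$ algebra [1], and Lax operators of complex order extend it to a one-parameter family [2]. Much of the interest in these algebras comes from their truncations, which include the $W_n$ algebras and the algebras realized by a few free fields.

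The $N=2$ $W_n$ algebras arise in the same way from superdifferential operators of odd order [3]. Ghosh and Paul [4] obtained a nonlinear $N=2$ $\hat W_\infty$ algebra from the nonstandard super KP flows. Ghosh and Sarma [5] expressed its lowest generators through one complex boson and one complex fermion, and indicated a recursive procedure for the others. They proposed that the algebra is universal for the finitely generated $W$ algebras, and left the analysis of its truncations open.

Many individual truncations are now known. They come from constrained $N=2$ hierarchies [6] and from Miura transformations with inverse factors [7]. At the quantum level, Creutzig, Kovalchuk, Linshaw, Song and Suh [8] recently constructed the two-parameter $N=2$ $W_\infty$ algebra and an infinite family of its quotients, as conjectured in [9]. The closest results on the ideals themselves concern linear algebras. Linshaw [10] used determinantal relations to show that one vector generates the maximal ideal of $W_{1+\infty}$ at negative integer central charge. Penkov and Petukhov [11] showed that the nonzero radical Poisson ideals of $S(\mathfrak{sl}_\infty)$ are rank conditions. We know of no description of all the ideals of the classical nonlinear algebras, with or without supersymmetry.

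In this paper we give such a description for the whole classical $N=2$ family. It includes the non-radical ideals, which are unavoidable once free fermions are used. The main step shows that the nonlinear bracket has the same invariant ideals as a linear action of two general linear superalgebras. The ideals can then be read off from a theorem of De Concini, Eisenbud and Procesi [12]. To identify the prime ones we use an idea of Snowden [13]. We then realize every nonzero prime ideal as the kernel of a free field representation.

Section 2 recalls the Hamiltonian structure and gives a criterion for an ideal to be Poisson. In section 3 we classify the ideals and compute the characters of the quotients. Section 4 treats the free field representations, and section 5 concludes. Two operator identities and the completeness of the list of primes are proved in the appendices.

## 2. $N=2$ Super KP Hierarchy and its Hamiltonian Structure

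Let $D=\partial_\theta+\theta\partial$, so that $D^2=\partial$. For $K=\sum k_jD^j$ we write $K_+$ for the differential part, $K_-=K-K_+$, $K_0=k_0$ and $\operatorname{sres}K=k_{-1}$. The trace $\operatorname{Str}K=\int dx\,d\theta\operatorname{sres}K$ is graded cyclic. Orders count powers of $D$, and $(Dg)$ denotes the derivative of a function $g$.

For $\nu\in\mathbb C$ consider the odd operator of order $d=2\nu+1$,

$$\Lambda=\Big(D+\sum_{i\ge2}U_iD^{1-i}\Big)\partial^{\nu}.\tag{2.1}$$

Let $\mathcal V_\nu$ be the free supercommutative algebra over $\mathbb C$ generated by $U_i^{[k]}=(D^kU_i)$. This generator has parity $i+k$ and weight $(i+k)/2$. Let $X$ be odd, with $\partial^\nu X$ of integer order. The reduced Gelfand–Dickey bracket assigns to $\operatorname{Str}(\Lambda X)$ the vector field

$$\delta_X\Lambda=(\Lambda X)_+\Lambda-\Lambda(X\Lambda)_++[\Lambda,\rho],\qquad (D\rho)=\operatorname{sres}(\Lambda X+X\Lambda).\tag{2.2}$$

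The first two terms equal $\Lambda(X\Lambda)_--(\Lambda X)_-\Lambda=-(D\rho)\partial^\nu+\cdots$. The last term cancels this leading part, so $\delta_X\Lambda$ has order at most $d-2$.

For positive integer $\nu$ and differential $\Lambda$, (2.2) defines the $N=2$ $W_{\nu+1}$ algebra [3]. Each bracket involves finitely many $U_i$ and is polynomial in $\nu$. Antisymmetry and the Jacobi identity therefore hold for all $\nu$. The $\mathcal V_\nu$ are the classical $N=2$ $W_\infty$ algebras.

The super $\hat W_\infty$ algebra of [4,5] is $\mathcal V_0$. Indeed, for $\nu=0$,

$$L=\Lambda D=D^2+\sum_{i\ge0}u_{i-1}D^{-i},\qquad u_{i-1}=U_{i+2},\tag{2.3}$$

is the $N=2$ KP Lax operator. With $X=DY$, (2.2) becomes

$$\delta L=(LY)_+L-L(YL)_++LD^{-1}\big(D(YL)_0\big)+[\Lambda,\rho]D .\tag{2.4}$$

This is the operator form of the local bracket in [5], and we take it as the definition. The Hamiltonian $\frac1k\operatorname{Str}L^k$ has $Y=L^{k-1}$ and $\rho=(L^k)_0$. It generates the nonstandard flow $dL/dt_k=[(L^k)_{>0},L]$.

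To discuss ideals we regard the $U_i^{[k]}$ as values at the origin:

$$U_i(x,\theta)=\sum_{m\ge0}\frac{x^m}{m!}\big(U_i^{[2m]}+\theta\,U_i^{[2m+1]}\big).\tag{2.5}$$

Thus $\Lambda$ has coefficients in $\mathcal V_\nu[[x]][\theta]$, and elements of $\mathcal V_\nu$ are constants for $D$. We fix the irrelevant constant in $\rho$ by $\rho(0)=0$.

For $X$ with polynomial, field independent coefficients, $\delta_X$ is a derivation of $\mathcal V_\nu$. These derivations are the modes of the generators: the elements $\delta_Xf$ span the coefficients of the brackets $\{U_i,f\}$. A *Poisson ideal* is a $\mathbb Z_2$-graded ideal stable under all of them, and a *truncation* is the quotient by such an ideal. We handle an odd derivation $\xi$ by considering $\eta\xi$, where $\eta$ is an auxiliary odd constant. All variations may then be taken even.

**Criterion.** *An ideal is Poisson if and only if it is stable under every derivation of the form*

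$$\delta\Lambda=P\Lambda-\Lambda Q,\qquad \operatorname{ord}\delta\Lambda\le d-2,\tag{2.6}$$

*where $P,Q$ are even differential operators with coefficients in $\mathcal V_\nu[[x]][\theta]$.*

This is the local form of the familiar dressing action [2]. The field $\delta_X$ has the form (2.6), with

$$P_X=(\Lambda X)_+-\rho,\qquad Q_X=(X\Lambda)_+-\rho .\tag{2.7}$$

Conversely, given (2.6), put $X=\Lambda^{-1}P$. Then $\Lambda X=P$ and $X\Lambda=Q+\Lambda^{-1}\delta\Lambda$, where the last term has order at most $-2$. Hence $\rho=0$ and $\delta=\delta_X$. Now $\delta_X$ is $\mathcal V_\nu$-linear in $X$, and $\delta_Xf$ involves only finitely many Taylor coefficients of $X$. So $\delta f$ is a finite $\mathcal V_\nu$-linear combination of modes applied to $f$, which proves the criterion.

It has the following consequences.

1. The choices $P=Q=\partial$ and $P=Q=\eta(\partial_\theta-\theta\partial)$ show that Poisson ideals are closed under differentiation of the fields. Our definition is therefore the usual one for Poisson vertex algebras.

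2. The choice $Q=x\partial+\frac12\theta\partial_\theta$, $P=Q+\frac d2$ multiplies $U_i^{[k]}$ by its weight. Every Poisson ideal is therefore graded by weight.

3. Inversion of $\Lambda$ identifies the algebras $\mathcal V_\nu$ and $\mathcal V_{-\nu-1}$, and turns (2.6) into $\delta\Lambda^{-1}=Q\Lambda^{-1}-\Lambda^{-1}P$. It therefore identifies their Poisson ideals. Among the integers we need only consider $\nu\ge0$.

4. The KP flows have $P=(L^k)_{>0}$ and $Q=DPD^{-1}$. They descend to every truncation of $\mathcal V_0$.

## 3. Ideals of the Nonlinear Super $\hat W_\infty$ Algebra

In this section we find all Poisson ideals of $\mathcal V_\nu$. This requires a suitable basis. Let $\nu\ge0$ be an integer, write $\langle K\rangle=(\operatorname{sres}K)(0)$, and define

$$t_{ij}=\langle D^i\Lambda D^j\rangle,\qquad i,j\ge0.\tag{3.1}$$

By the Leibniz rule, $t_{ij}$ equals $U^{[i]}_{d+1+j}$ plus a linear combination of the $U^{[i-m]}_{d+1+j+m}$ with $m\ge1$. This change of variables is triangular, so the $t_{ij}$ are free generators for the coefficients of $\Lambda_-$. They have parity $i+j$ and weight $\nu+1+(i+j)/2$. Consequently

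$$\mathcal V_\nu=\mathcal W\otimes\mathcal T,\qquad \mathcal T=S(E\otimes F),\qquad t_{ij}=e_i\otimes f_j .\tag{3.2}$$

Here $\mathcal W$ is generated by the $U_i^{[k]}$ with $i\le d$. The superspaces $E$ and $F$ have bases $e_i$ and $f_i$ of parity $i$, for $i\ge0$.

We use two known facts about the Schur functors $S_\mu$, where $\mu$ is a Young diagram.

**(a)** [14] The space $S_\mu\mathbb C^{p|q}$ is nonzero exactly when $\mu_{p+1}\le q$. The nonzero ones are irreducible and pairwise inequivalent under $\mathfrak{gl}(p|q)$. For any superspaces $E,F$,

$$S(E\otimes F)=\bigoplus_\mu\mathcal T_\mu,\qquad \mathcal T_\mu=S_\mu E\otimes S_\mu F.\tag{3.3}$$

**(b)** [12] For purely even spaces, the ideal generated by $\mathcal T_\mu$ is $\bigoplus_{\kappa\supseteq\mu}\mathcal T_\kappa$. The highest weight vector of $\mathcal T_\mu$ is the product of the leading minors whose sizes are the column lengths $\mu'_j$.

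In our case every $\mathcal T_\mu$ is nonzero, and it contains

$$\Delta_\mu=\prod_j\det\nolimits_{\mu'_j},\qquad \det\nolimits_k=\det(t_{2a,2b})_{0\le a,b<k}.\tag{3.4}$$

The statement about ideals in (b) also holds for our $E$ and $F$. Pieri's rule allows only $\kappa\supseteq\mu$ in the ideal generated by $\mathcal T_\mu$. By (b) for the even parts of $E$ and $F$, this ideal contains each such $\Delta_\kappa$, and by irreducibility it contains $\mathcal T_\kappa$.

A set $\Upsilon$ of diagrams is *upward closed* if $\mu\in\Upsilon$ and $\kappa\supseteq\mu$ imply $\kappa\in\Upsilon$. For such a set put

$$I_\Upsilon=\mathcal W\otimes\bigoplus_{\mu\in\Upsilon}\mathcal T_\mu .\tag{3.5}$$

We write $I_{p|q}$ when $\Upsilon=\{\mu:\mu_{p+1}>q\}$. These are the diagrams containing the rectangle with $p+1$ rows and $q+1$ columns. A proper Poisson ideal is called *prime* if, whenever it contains the product of two Poisson ideals, it contains one of them.

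**Theorem 1.**

*(i) For $\nu\notin\mathbb Z$ the algebra $\mathcal V_\nu$ is simple.*

*(ii) For $\nu=0,1,2,\dots$ the map $\Upsilon\mapsto I_\Upsilon$ is a bijection from upward closed sets onto the Poisson ideals of $\mathcal V_\nu$.*

*(iii) For these $\nu$ the prime Poisson ideals are $0$ and the $I_{p|q}$ with $p,q\ge0$. The Poisson ideal $I_{p|q}$ is generated by $(\det_{p+1})^{q+1}$.*

For the proof, call the following derivations *elementary*. First, the derivatives $\partial/\partial w$ with respect to the generators $w$ of $\mathcal W$. Second, the matrix units of $\mathfrak{gl}(E)$ and $\mathfrak{gl}(F)$, which annihilate $\mathcal W$ and act by

$$E_{ki}\,t_{ab}=\delta_{ia}\,t_{kb},\qquad F_{lj}\,t_{ab}=\delta_{jb}(-1)^{a(j+l)}t_{al}.\tag{3.6}$$

For $\nu\notin\mathbb Z$ we set $\mathcal W=\mathcal V_\nu$ and $\mathcal T=\mathbb C$, so that only the first kind occurs. We claim that

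$$I\text{ is Poisson}\iff I\text{ is stable under all elementary derivations.}\tag{3.7}$$

The first step is to expand (2.6) in elementary derivations. For a homogeneous function $g$ we have

$$\langle gK\rangle=g(0)\langle K\rangle,\qquad \langle Kg\rangle=(-1)^{|g|}\langle K\rangle g(0).$$

Write $D^iP=\sum_kp_{ik}D^k$ and $QD^j=\sum_lD^lq_{lj}$, both sums being finite. Then

$$\delta t_{ij}=\sum_kp_{ik}(0)\,t_{kj}-\sum_l(-1)^{j+l}t_{il}\,q_{lj}(0).$$

It follows that

$$\delta=\sum_w(\delta w)\frac{\partial}{\partial w}+\sum_{i,k}p_{ik}(0)E_{ki}-\sum_{j,l}(-1)^{(j+l)(l+1)}q_{lj}(0)F_{lj}.\tag{3.8}$$

The coefficients belong to $\mathcal V_\nu$, and only finitely many terms act on a given element. An ideal stable under the elementary derivations is therefore Poisson.

The second step is to isolate one term of (3.8) at the vacuum $\Lambda_0=D\partial^\nu$, where all fields vanish. Fix $f\in\mathcal V_\nu$ and an elementary derivation $\xi$. Let $\mathcal D$ be the algebra of differential operators with coefficients in $\mathbb C[x,\theta]$.

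Suppose first that $\nu\ge0$ is an integer. Choose $r\ge\nu+1$ such that $f$ involves only the $t_{ij}$ with $i,j<r$. The numbers $p_{ik}(0)$ form the matrix of right multiplication by $P\in\mathcal D$ on

$$\mathcal D/(x\mathcal D+\theta\mathcal D)=\mathbb C[\partial]\otimes\mathbb C^{1|1}.$$

On this module $\partial$ acts by multiplication and $x$ by differentiation, while $\theta,\partial_\theta$ generate all $2\times2$ matrices. Any linear map on polynomials of bounded degree is the restriction of a differential operator. Hence the $p_{ik}(0)$ with $i<r$ can be prescribed freely, provided only finitely many are nonzero. They do not change when an element of $x^r\mathcal D$ is added to $P$. The same statements hold for the $q_{lj}(0)$ with $j<r$, with $\mathcal Dx^r$ in place of $x^r\mathcal D$.

We choose $P^0,Q^0\in\mathcal D$ and an operator $R$ as follows.

- If $\xi$ is a matrix unit, take $R=0$, and take $P^0,Q^0$ such that the last two sums in (3.8) act on $f$ as $\xi$.
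- If $\xi=\partial/\partial w$, take $P^0=Q^0=0$ and $R=\xi\Lambda$. This operator is field independent, has polynomial coefficients, and has order at most $d-2$.

By the identity (A1) of appendix A there are $P\in P^0+x^r\mathcal D$ and $Q\in Q^0+\mathcal Dx^r$ with

$$P\Lambda_0-\Lambda_0Q=R.\tag{3.9}$$

For $\nu\notin\mathbb Z$ only $\xi=\partial/\partial w$ occurs, and (A2) supplies a solution $P,Q\in\mathcal D$ of (3.9).

Now put $X=\Lambda_0^{-1}P$, which has polynomial coefficients. At the vacuum $\Lambda_0X=P$ and $X\Lambda_0=Q+\Lambda_0^{-1}R$, so the pair (2.7) reduces there to $(P,Q)$. Applying (3.8) to the mode $\delta_X$ gives

$$\delta_Xf=\xi f+\sum_\sigma c_\sigma\,\sigma f .\tag{3.10}$$

Here $\sigma$ runs over finitely many elementary derivations, and the $c_\sigma\in\mathcal V_\nu$ have no constant term.

The third step removes the remainder in (3.10). Let $I$ be Poisson and let $f\in I$ have definite weight. We show that $\xi f\in I$ by induction on the weight of $\xi f$. Since $I$ is graded, the component of (3.10) of this weight lies in $I$. It consists of $\xi f$ and of multiples of elements $\sigma f$ of strictly smaller weight. The latter lie in $I$ by induction, and hence so does $\xi f$. This proves (3.7).

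An ideal of $\mathcal W\otimes\mathcal T$ stable under all $\partial/\partial w$ has the form $\mathcal W\otimes J$, with $J$ an ideal of $\mathcal T$. For $\nu\notin\mathbb Z$ this proves (i). For integer $\nu$, fact (a) shows that $J$ is stable under (3.6) exactly when it is a sum of some of the $\mathcal T_\mu$. By (b), such a sum is an ideal exactly when its set of diagrams is upward closed. This proves (ii). It also shows that $\Delta_\mu$ generates the Poisson ideal belonging to the set of all diagrams containing $\mu$, which gives the generator in (iii).

We next evaluate the ideals at a complex point, where the even generators take numerical values and the odd ones vanish. Suppose that the matrices $(t_{2i,2j})$ and $(t_{2i+1,2j+1})$ have finite ranks $p$ and $q$ there. We call $(p|q)$ the rank of the point. The form $t$ descends to a nondegenerate pairing of quotients $\bar E,\bar F\cong\mathbb C^{p|q}$. Evaluation on $\mathcal T_\mu$ is the projection onto $S_\mu\bar E\otimes S_\mu\bar F$, followed by the induced nondegenerate pairing. By (a) it vanishes exactly when $\mu_{p+1}>q$. Thus, for a Poisson ideal $I$,

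$$I\text{ vanishes at a given point of rank }(p|q)\iff I\subset I_{p|q}.\tag{3.11}$$

If two Poisson ideals do not vanish at this point, neither does their product. So $I_{p|q}$ is prime. The zero ideal is prime because $\Delta_\mu\Delta_\kappa\neq0$. Appendix B shows that there are no other primes, which completes the proof of Theorem 1.

For integer $\nu\ge0$ the classification has the following features.

1. An upward closed set has finitely many minimal diagrams, by Higman's lemma [15]. Every Poisson ideal is therefore generated by finitely many $\Delta_\mu$, and every ascending chain of Poisson ideals terminates.

2. The unique maximal Poisson ideal is $I_{0|0}$. Its quotient $\mathcal W$ is the $N=2$ $W_{\nu+1}$ algebra. All other proper Poisson ideals consist of terms at least quadratic in the fields, so their quotients still need infinitely many generating fields.

3. For $\nu=0$ we have $\mathcal W=\mathbb C$. Hence the super $\hat W_\infty$ algebra has no nontrivial finitely generated truncation. In particular no bosonic or $N=2$ $W_n$ algebra with $n\ge2$ is a quotient of it. If truncation means passing to a quotient, the universality proposed in [5] fails for $\mathcal V_0$, and one must vary $\nu$ to reach the $N=2$ $W_n$ algebras.

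4. The linear part of $\operatorname{Str}L^k$ is $k\int dx\,d\theta\,u_{2k-2}$. By item 2, these commuting Hamiltonians remain linearly independent in every nontrivial truncation of $\mathcal V_0$.

5. Give $e_i$ and $f_i$ weight $i/2$. The hook-content formula [16] for the graded dimension of $S_\mu E$ then yields the character of every truncation:

$$\chi_{\mathcal V_\nu/I_\Upsilon}(z)=\chi_{\mathcal W}(z)\sum_{\mu\notin\Upsilon}z^{(\nu+1)|\mu|}\prod_{(i,j)\in\mu}\left(\frac{z^{i-1}+z^{j-1/2}}{1-z^{h_{ij}}}\right)^{2}.\tag{3.12}$$

Here $h_{ij}$ is the hook length of the box in row $i$ and column $j$.

## 4. Free-Field Representations

In this section we realize each quotient $\mathcal V_\nu/I_{p|q}$ by free fields. A representation means a unital homomorphism that preserves derivatives and brackets.

Let $\nu\ge0$ be an integer and put $M=d+2(p+q)$. Take fermionic superfields $\Phi_1,\dots,\Phi_M$ subject to $\sum_a(-1)^a\Phi_a=0$. To a functional $G$ with $dG=\sum_a\int dx\,d\theta\,d\Phi_a\,G_a$ we assign the vector field

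$$\delta\Phi_a=(-1)^a(DG_a)+\sum_b(DG_b).\tag{4.1}$$

Since $M$ is odd, (4.1) preserves the constraint and is unchanged under $G_a\to G_a+(-1)^ag$. It is a constant bracket, describing $M-1$ bosonic currents and $M-1$ fermions.

Choose signs $\varepsilon_a$ equal to $-1$ at $p$ odd positions and at $q$ even positions, and equal to $+1$ elsewhere. This is possible for all $p,q\ge0$. Put

$$\Lambda=K_1K_2\cdots K_M,\qquad K_a=(D+\Phi_a)^{\varepsilon_a}.\tag{4.2}$$

For either sign $K_a=D^{\varepsilon_a}+\Phi_aD^{\varepsilon_a-1}+\cdots$. The constraint therefore ensures that (4.2) has the form (2.1).

**Theorem 2.** *Formula (4.2) defines a representation $\pi$ of $\mathcal V_\nu$ whose kernel is exactly $I_{p|q}$. It uses $2(\nu+p+q)$ bosons, and no free field representation with kernel contained in $I_{p|q}$ uses fewer.*

That $\pi$ preserves brackets is a Kupershmidt–Wilson theorem of the kind proved in [3,7]. We include the argument to fix the signs. The determination of the kernel and the bound are the new statements.

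Put $Y_a=K_{a+1}\cdots K_MXK_1\cdots K_a$ and $r_a=\operatorname{sres}Y_a$. Then $Y_0=\Lambda X$, $Y_M=X\Lambda$ and $Y_{a-1}K_a=K_aY_a$. Define the odd operator

$$Z_a=\begin{cases}(D+\Phi_a)^{-1}Y_{a-1},&\varepsilon_a=1,\\ Y_{a-1}(D+\Phi_a)^{-1},&\varepsilon_a=-1.\end{cases}$$

For $G=\operatorname{Str}(\Lambda X)$, cyclicity of the trace gives $G_a=(-1)^{a-1}\operatorname{sres}Z_a$ in both cases. Moreover,

$$r_{a-1}+r_a=\operatorname{sres}\big((D+\Phi_a)Z_a+Z_a(D+\Phi_a)\big)=(D\operatorname{sres}Z_a).$$

The alternating sum of these equations is $\sum_b(DG_b)=r_0+r_M=(D\rho)$. Hence (4.1) reads

$$\delta\Phi_a=-r_{a-1}-r_a+(D\rho).\tag{4.3}$$

Let $P_a=(Y_a)_+-\rho$. For $\varepsilon_a=1$ we have

$$P_{a-1}K_a-K_aP_a=-(Y_{a-1})_-K_a+K_a(Y_a)_-+(D\rho).$$

The left side is differential and the right side has order at most zero. Both therefore equal the function (4.3). For $\varepsilon_a=-1$ the same computation applies to $P_aK_a^{-1}-K_a^{-1}P_{a-1}$. In either case $\delta K_a=P_{a-1}K_a-K_aP_a$. The variation of (4.2) telescopes to $P_0\Lambda-\Lambda P_M$, which is (2.2). So $\pi$ is a representation, and its kernel is a Poisson ideal.

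We now show that the kernel contains $I_{p|q}$. We claim that

$$(K_a\cdots K_M)_-=\sum_{b\ge a,\ \varepsilon_b=-1}g_bD^{-1}h_b,\qquad |g_b|=b-a \pmod 2,\tag{4.4}$$

with homogeneous power series $g_b,h_b$ depending on $a$. The proof is by descending induction on $a$. Left multiplication by $D+\Phi$ replaces $g_b$ by $(Dg_b)+\Phi g_b$, which reverses its parity.

For an inverse factor write $(D+\Phi)^{-1}=e^{-\varphi}D^{-1}e^{\varphi}$, where $(D\varphi)=\Phi$ and $\varphi(0)=0$. The differential part of the remaining product contributes a term $e^{-\varphi}D^{-1}h$. For its other terms choose $\tilde g_b$ with $(D\tilde g_b)=e^\varphi g_b$, and use

$$D^{-1}(D\tilde g_b)D^{-1}=\tilde g_bD^{-1}-(-1)^{|\tilde g_b|}D^{-1}\tilde g_b .$$

Each $g_b$ is replaced by $e^{-\varphi}\tilde g_b$, which has the opposite parity. Everything else combines into one new term with the even left factor $e^{-\varphi}$. This proves (4.4).

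Taking $a=1$, we obtain

$$\pi(t_{ij})=\sum_b(D^ig_b)(0)\,\langle D^{-1}h_bD^j\rangle,\tag{4.5}$$

where $p$ of the $g_b$ are even and $q$ are odd. On $\mathcal T$ the map $\pi$ therefore factors through the equivariant homomorphism

$$S(E\otimes F)\longrightarrow S(E\otimes C^*)\otimes S(C\otimes F),\qquad C=\mathbb C^{p|q}.$$

By fact (a), the target contains no copy of $S_\mu E$ with $\mu_{p+1}>q$. Hence $I_{p|q}\subset\ker\pi$.

For the reverse inclusion it suffices, by (3.11), to find one field configuration of rank $(p|q)$. Take $\Phi_a=\theta c_a$, with distinct constants $c_a$ obeying the constraint, and put $y_a=\partial+c_a$. Then $D+\Phi_a=\partial_\theta+\theta y_a$, whose square is $y_a$. Consequently

$$\Lambda=B(\partial)\,\partial_\theta+A(\partial)\,\theta,\qquad B=\frac{\prod_{a\ \rm even}y_a}{\prod_{\varepsilon_a=-1}y_a},\qquad A=\frac{\prod_{a\ \rm odd}y_a}{\prod_{\varepsilon_a=-1}y_a}.\tag{4.6}$$

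We also have $D\Lambda D=A\,\partial_\theta+\partial^2B\,\theta$. Writing $\operatorname{res}$ for the coefficient of $\partial^{-1}$, we find

$$t_{2i,2j}=\operatorname{res}\,\partial^{i+j}B,\qquad t_{2i+1,2j+1}=\operatorname{res}\,\partial^{i+j}A .\tag{4.7}$$

The rational function $B$ has exactly $p$ poles and $A$ has exactly $q$, all simple. By the Vandermonde determinant, the Hankel matrices (4.7) have ranks $p$ and $q$. Thus $\ker\pi=I_{p|q}$.

It remains to prove the bound on the number of bosons. Each $y_a$ occurs in exactly one of $A,B$, with exponent $\pm1$. Taking logarithmic differentials shows that the map from the constants $c_a$ to $\Lambda$ is an immersion. So there are $M-1$ even generators $v_l$ of $\mathcal V_\nu$ with nonzero Jacobian with respect to the independent $c_a$.

Set the fermions to zero and linearize the $\pi(v_l)$ in the currents around (4.6). The result is a square matrix $J(\partial)$ with constant coefficients and $\det J(0)\ne0$. The linearizations of all $\partial^k\pi(v_l)$ are then linearly independent. Hence no nonzero polynomial in the $\partial^kv_l$ belongs to $I_{p|q}$.

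Now let $\pi'$ be a representation by $m$ bosonic currents, finitely many exponentials of the bosons, and any number of fermions. Take any $n>m$ even generators $v_l$. Modulo fermions, the $n(s+1)$ elements $\partial^k\pi'(v_l)$ with $k\le s$ lie in an algebra with $ms+\text{const}$ generators. For large $s$ they satisfy a polynomial relation modulo fermions. Terms containing fermions are nilpotent, so a power of this relation holds exactly. If $\ker\pi'\subset I_{p|q}$, this forces $m\ge M-1=2(\nu+p+q)$, and Theorem 2 is proved.

The last argument, applied to $v_l=U_{2l}$, shows for every $\nu$ that no such representation is faithful. For $\nu\notin\mathbb Z$ the algebra is simple, so it has no such representation at all.

We finally return to the super $\hat W_\infty$ algebra. Take $\nu=0$ and $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(1,-1,1)$, so that $(p|q)=(0|1)$ and $\Phi_2=\Phi_1+\Phi_3$. Then (4.2) simplifies to

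$$\Lambda=D+\Phi_3\,(D+\Phi_1+\Phi_3)^{-1}\Phi_1 .\tag{4.8}$$

Expanding the inverse gives the generators of all spins in closed form:

$$u_{j-1}=-(-1)^{j(j+1)/2}\,\Phi_3\,\big((D+\Phi_1+\Phi_3)^j\,\Phi_1\big),\qquad j\ge0.\tag{4.9}$$

Put $\Phi_1=\psi-\theta\,\partial\phi$ and $\Phi_3=\psi^*+\theta\,\partial\bar\phi$, and denote bosonic components by a superscript $b$. Then

$$\tilde W_1=u^b_{-1}=-\psi^*\psi,\qquad W_2=u^b_0+u^b_1=-\partial\phi\,\partial\bar\phi-\psi^*\psi\,(\partial\phi-\partial\bar\phi).\tag{4.10}$$

These are the generators of [5] at the parameter values $a=-b=1$, $\epsilon=0$. By Theorem 2, the kernel of (4.9) is $I_{0|1}$, which is generated by $t_{00}^2=\tilde W_1^2$.

The same holds for all parameter values in [5], and the higher generators are not needed to see it. Consider any representation of $\mathcal V_0$ in which $\tilde W_1=-\psi^*\psi$ and $W_2$ equals $-\partial\phi\,\partial\bar\phi$ modulo fermions. Its kernel $I_\Upsilon$ contains $\tilde W_1^2$, so $\Upsilon$ contains every diagram with at least two columns. If $\Upsilon$ also contained a column of length $k$, it would contain every diagram with $k$ boxes. Then $W_2^k$ would vanish, which is false. So the kernel is $I_{0|1}$: every relation among these free field generators follows from $\tilde W_1^2=0$.

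Only single columns contribute to the character (3.12) of this quotient. With $(a)_k=\prod_{i=0}^{k-1}(1-az^i)$, the $q$-Gauss sum [17] gives

$$\chi_{\mathcal V_0/I_{0|1}}(z)=\sum_{k\ge0}\frac{(-z^{-1/2})_k^{\,2}}{(z)_k^{\,2}}\,z^{2k}=\prod_{m\ge1}\frac{(1+z^{m+1/2})^2}{(1-z^m)(1-z^{m+1})}.\tag{4.11}$$

This is the vacuum character of the $N=2$ superconformal algebra. The free field algebra needs infinitely many generators, yet at each weight it has the same number of states as that algebra.

## 5. Conclusion

We have determined all truncations of the nonlinear $N=2$ $\hat W_\infty$ algebra and of its one-parameter family. Nontrivial ideals exist only at integer parameter, where they correspond to upward closed sets of Young diagrams. Their generators and the characters of their quotients are explicit. The nonzero prime ideals are precisely the kernels of the representations (4.2), whose number of bosons is minimal. The representation of Ghosh and Sarma is the case $(p|q)=(0|1)$ at $\nu=0$.

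These results are classical. We have not determined the ideals of the quantum algebra of [8], nor which of the ideals found here survive quantization.

## Appendix A

We prove the two identities used to solve (3.9). For integers $\nu\ge0$ and $r\ge\nu+1$,

$$x^r\mathcal D\Lambda_0+\Lambda_0\mathcal Dx^r=\mathcal D.\tag{A1}$$

For $\nu\notin\mathbb Z$,

$$\mathcal D\Lambda_0+\Lambda_0\mathcal D=\mathcal D[\partial^{-1}]\,\partial^\nu .\tag{A2}$$

The algebra $\mathcal D$ is the tensor product of the Weyl algebra $\mathcal A=\mathbb C[x]\langle\partial\rangle$ with the matrix algebra generated by $\theta,\partial_\theta$. Also $D\Lambda_0=\Lambda_0D=\partial^{\nu+1}$. It is therefore enough to prove the corresponding statements in $\mathcal A$. Put $h=x\partial$.

For (A1), let $\mathcal S=x^r\mathcal A\partial^r+\partial^r\mathcal Ax^r$. This space is stable under right multiplication by $h$. For every $k\ge0$ it contains

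$$x^{k+r}\partial^r=x^k\,h(h-1)\cdots(h-r+1),\qquad \partial^rx^{k+r}=x^k(h+k+1)\cdots(h+k+r).$$

The two polynomials in $h$ have no common root, so $x^k\mathbb C[h]\subset\mathcal S$. The anti-automorphism exchanging $x$ and $\partial$ preserves $\mathcal S$ and fixes $h$. Hence also $\mathbb C[h]\partial^k\subset\mathcal S$. These subspaces span $\mathcal A$, which proves (A1).

For (A2), put $\lambda=\nu+1$ and $\mathcal S=\mathcal A\partial^\lambda+\partial^\lambda\mathcal A$. This space is again stable under right multiplication by $h$. We must show that it contains $\partial^{\lambda-k}\mathbb C[h]$ for every integer $k$. This is clear for $k\le0$. For $k>0$ put $g_k(h)=(h+1)\cdots(h+k)$. Then

$$\partial^\lambda x^k=\partial^{\lambda-k}g_k(h),\qquad x^k\partial^\lambda=\partial^{\lambda-k}g_k(h-\lambda).$$

The two polynomials are coprime when $\lambda\notin\mathbb Z$, which proves (A2).

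## Appendix B

We show that a nonzero prime $I=I_\Upsilon$ is one of the $I_{p|q}$. The method of testing on finite dimensional superspaces is that of Snowden [13]. The factor $\mathcal W$ plays no role, so we work in $\mathcal T$.

Let $H$ be the set of pairs $(p,q)$ with $I\subset I_{p|q}$. It contains $(0,0)$ because $I$ is proper. It is finite because a fixed $\mu\in\Upsilon$ must satisfy $\mu_{p+1}>q$ for every $(p,q)\in H$. Put $J=\bigcap_{(p,q)\in H}I_{p|q}$.

Choose $s$ such that $\Upsilon$ contains the square of side $s+1$. Every $\kappa\notin\Upsilon$ then has $\kappa_{s+1}\le s$. Setting $t_{ij}=0$ unless $i,j<2s$ defines a projection

$$\mathcal T\longrightarrow\bar{\mathcal T}=S(\mathbb C^{s|s}\otimes\mathbb C^{s|s}).$$

It maps each $\mathcal T_\kappa$ onto the corresponding summand of $\bar{\mathcal T}$. By fact (a), this summand is nonzero for $\kappa\notin\Upsilon$.

By (3.11), every complex zero of the image $\bar I$ has its rank in $H$, and is therefore a zero of $\bar J$. The algebra $\bar{\mathcal T}$ is finitely generated and its odd generators generate a nilpotent ideal. The Nullstellensatz thus gives $\bar J^{\,k}\subset\bar I$ for some $k$.

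The Poisson ideal $J^k$ is a sum of spaces $\mathcal T_\kappa$, and this inclusion excludes every $\kappa\notin\Upsilon$. Hence $J^k\subset I$. So $I$ contains a product of ideals $I_{p|q}$ with $(p,q)\in H$. Being prime, it contains one of them, and therefore equals it.
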